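\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\An}{\mathfrak A_n}
\newcommand{\X}{\mathfrak X}
\newcommand{\Xt}{\widetilde{\mathfrak X}}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\Av}{\mathbb E}
\newcommand{\calE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Rigidity of primitive group association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
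\maketitle

\begin{abstract}
We study how much of the group association scheme of a finite simple group is forced by its intersection numbers.
For all sufficiently large $n$, we prove that the association scheme defined on $\An$ by cycle types is separable.
Yamazaki characterized this scheme in 2004 under an additional hypothesis on maximal cliques, and our theorem removes that hypothesis for large $n$.
Consequently, a twist of the group association scheme of $\An$ can only repartition pairs of split classes, and one condition on quadruples of points excludes such twists.

For every non-abelian finite simple group, we also prove that its group association scheme is the only Schurian association scheme with the same intersection numbers.
\end{abstract}

\section{Introduction}
A classical problem asks which finite groups are determined by their character tables.
For alternating groups it was solved by Oyama \cite{Oyama}.
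The character table of a group $G$ carries the same information as the intersection numbers of its group association scheme $\X(G)$, and this scheme is primitive exactly when $G$ is simple \cite{BI}.
The combinatorial form of the problem asks for all association schemes with these intersection numbers.
Such a scheme need not have any symmetry, so the group has to be rebuilt from counting alone.

Uniqueness was proved for $\mathfrak A_5$ and $\PSL(2,7)$ by Tomiyama, and for $\mathfrak S_n$ with $n\ge5$ by Tomiyama and Yamazaki; see \cite{Tom,TY} and \cite[Section 1]{HKK}.
For alternating groups of arbitrary degree, Yamazaki \cite{Yam} considered the fusion $\Xt(\An)$ of $\X(\An)$ whose relations are the cycle types.
He characterized it by its parameters under an extra assumption on the geometry of maximal cliques.
In the opposite direction, Higashitani, Kamiya and Kurihara \cite{HKK} recently found \emph{twists} of $\X(G)$, that is, non-isomorphic schemes with the same intersection numbers.
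Their examples are for $G=\PSL(2,q)$ with $q$ large and for $G=\mathfrak A_6,\mathfrak A_8$.
They showed that these twists are non-Schurian, and asked which simple groups admit twists and what other twists there are.

Our main theorem concerns alternating groups.
It makes no assumption on the competing scheme beyond its intersection numbers.
A cycle type is called \emph{split} if it consists of two conjugacy classes of $\An$.

\begin{theorem}\label{thm:A}
There is an integer $n_0$ such that the following hold for all $n\ge n_0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The scheme $\Xt(\An)$ is separable. In particular, it is determined up to combinatorial isomorphism by its intersection numbers.
\item Up to combinatorial isomorphism, every association scheme algebraically isomorphic to $\X(\An)$ arises from $\X(\An)$ by repartitioning, for each split type, the union of the two relations of that type.
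\end{enumerate}
\end{theorem}

The twists of $\mathfrak A_6$ and $\mathfrak A_8$ in \cite{HKK} are repartitions of this kind.
Thus no other kind of twist exists in large degree, whether Cayley or not.
The groups $\PSL(2,p)$, with $p$ a large prime, behave differently: the twists in \cite{HKK} survive when classes are fused under automorphisms of the group.

We do not decide whether a nontrivial repartition exists for large $n$, so we stop short of characterizing $\X(\An)$ itself by intersection numbers alone.
We show that one further condition on quadruples of points suffices (Theorem~\ref{thm:four}).
Our second main result gives a complete answer among Schurian schemes, for all simple groups.

\begin{theorem}\label{thm:B}
Let $G$ be a non-abelian finite simple group.
Every Schurian association scheme algebraically isomorphic to $\X(G)$ is combinatorially isomorphic to $\X(G)$.
Equivalently, every twist of $\X(G)$ is non-Schurian.
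\end{theorem}

Theorem~\ref{thm:B} depends on the classification of finite simple groups, while Theorem~\ref{thm:A} does not.
To prove Theorem~\ref{thm:A} we represent the scheme in one eigenspace and show that the resulting lattice embeds in some $\mathbb Z^N$.
The coordinates turn out to be the entries of permutation matrices.
The use of lattices follows the root representations of distance-regular graphs due to Terwilliger and Neumaier; see \cite[Chapters 3 and 4]{BCN}.
Obtaining unit vectors as averages over large Ramsey configurations is an idea going back to Hoffman \cite{Hof}.
The step specific to our problem is the inequality of Lemma~\ref{lem:key}, which produces enough such vectors.

Section~\ref{sec:basic} fixes notation and collects the consequences of the intersection numbers that we need.
Section~\ref{sec:main} proves Theorem~\ref{thm:A}(1).
Section~\ref{sec:twists} deduces Theorem~\ref{thm:A}(2) and gives the condition on quadruples.
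Section~\ref{sec:schurian} proves Theorem~\ref{thm:B}, and Section~\ref{sec:summary} states the remaining questions.

\section{Definitions and basic facts}\label{sec:basic}
Our general reference is \cite{BI}.
An \emph{algebraic isomorphism} of association schemes is a bijection of relations preserving all intersection numbers.
A \emph{combinatorial isomorphism} is a bijection of points taking relations to relations.
A scheme is \emph{separable} if each algebraic isomorphism from it to any scheme is induced by a combinatorial one.
It is \emph{Schurian} if its relations are the orbitals of a transitive group.
A \emph{fusion} is a scheme whose relations are unions of the given ones.
An algebraic isomorphism takes fusions to fusions.
It also extends to an isomorphism of Bose--Mesner algebras preserving entrywise products, transposes and traces.

\begin{definition}
The relations of $\X(G)$ are the sets $\{(x,y)\mid yx^{-1}\in C\}$, where $C$ runs over the conjugacy classes of $G$.
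The relations of $\Xt(\An)$ are the sets
\[
R_\tau=\{(x,y)\in\An\times\An\mid yx^{-1}\text{ has cycle type }\tau\},
\]
where $\tau$ runs over the cycle types of even permutations.
\end{definition}

In the rest of this section and in Section~\ref{sec:main}, $n$ is sufficiently large.
We fix a scheme $\Y$ on a set $X$, with relations indexed by these cycle types and with the intersection numbers of $\Xt(\An)$.
Then $\Y$ is symmetric and $|X|=n!/2$.
Let $\tau(x,y)$ be the type of a pair $(x,y)$.
For a function $\phi$ of cycle types, put $\phi(x,y)=\phi(\tau(x,y))$, and let $[\phi]$ be the matrix with these entries.
The symbol $\Av$ denotes the average over $X$.

Let $c_m$ count cycles of length $m$, and put $\fix=c_1$ and $d=n-\fix$.
Every triangle of types in $\Y$ also occurs in $\An$, so $d$ is a metric on $X$.
Let $\Gamma$ be the graph in which $x\sim y$ if $d(x,y)=3$, that is, if $\tau(x,y)$ is the type of a $3$-cycle.
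It has valency $k=n(n-1)(n-2)/3$, and it is connected because the $3$-cycles generate $\An$.
Write $A$ for its adjacency matrix, and put $\Lambda=kI-A$.

The characters of the partitions $(n)$, $(n-1,1)$, $(n-2,2)$ and $(n-2,1,1)$ are
\[
\chi_0=1,\quad \chi_1=c_1-1,\quad \chi_2=\tfrac12c_1(c_1-3)+c_2,\quad
\chi_3=\tfrac12(c_1-1)(c_1-2)-c_2 .
\]
They are irreducible and distinct on $\An$, and
\begin{equation}\label{eq:square}
\chi_1^2=\chi_0+\chi_1+\chi_2+\chi_3 .
\end{equation}
Hence the matrices $E_i=\chi_i(1)[\chi_i]/|X|$ are orthogonal projections onto mutually orthogonal spaces $V_i\subseteq\mathbb R^X$.
The adjacency matrix of type $\tau$, divided by its valency, acts on $V_i$ as $\chi_i(\tau)/\chi_i(1)$.
In particular, $\Lambda$ acts on $V_i$ as the scalar $\delta_i$, where
\[
\delta_0=0,\qquad \delta_1=n(n-2),\qquad \delta_2=2(n-1)(n-2),\qquad \delta_3=\delta_2-4 .
\]
Put $V=V_0+V_1+V_2+V_3$.
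Part (2) of the next lemma is a case of Delsarte's formula for the inner distribution \cite{Del}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $f,g\in V_0+V_1$, then $fg\in V$.
\item Let $g\in V$ and $w_i=\Av (E_ig)^2$. The average of $g(x)g(y)$ over the pairs of type $\tau$ is
\[
\Phi_g(\tau)=\sum_{i=0}^3w_i\frac{\chi_i(\tau)}{\chi_i(1)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\chi_1(x,y)=\sum_j\varphi_j(x)\varphi_j(y)$ with $(\varphi_j)$ a basis of $V_1$.
Then $[\chi_1^2]=\sum_{j,l}(\varphi_j\varphi_l)(\varphi_j\varphi_l)^{\mathsf T}$.
Thus the products $\varphi_j\varphi_l$ span the image of $[\chi_1^2]$, which is $V$ by \eqref{eq:square}.
This proves (1), and (2) follows from the eigenvalues given above.
\end{proof}

Choose vectors $\hat x$ $(x\in X)$ spanning a Euclidean space $U$, with
\[
\ip{\hat x}{\hat y}=\chi_1(x,y)=n-1-d(x,y).
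\]
For $a\in U$, the function $f_a(x)=\ip a{\hat x}$ belongs to $V_1$.
Put $N_x=\{\hat y-\hat x\mid y\sim x\}$, and call the members of these sets \emph{edge vectors}.
The equalities $E_1^2=E_1$ and $\Lambda E_1=\delta_1E_1$ give
\begin{equation}\label{eq:drift}
\Av(f_af_b)=\frac{\ip ab}{n-1},\qquad \sum_{c\in N_x}c=-\delta_1\hat x .
\end{equation}
In particular, the edge vectors span $U$.
Their inner products are integers.
If $a\in N_x$, then $\|a\|^2=6$ and $\ip a{\hat x}=-3$.
Moreover, $|f_a|\le3$ by the triangle inequality for $d$.

\begin{lemma}\label{lem:local}
Let $u\in N_x$.
The numbers of $a\in N_x$ with $\ip au=6,3,2,1$ are respectively
\[
1,\qquad 3n-8,\qquad 3n-9,\qquad 3(n-3)(n-4).
\]
All other members of $N_x$ are orthogonal to $u$.
\end{lemma}

\begin{proof}
For neighbors $v,y$ of $x$ we have $\ip{\hat v-\hat x}{\hat y-\hat x}=6-d(v,y)$.
The required numbers are therefore intersection numbers, and we may compute them in $\An$ with $x=1$ and $y=(1\,2\,3)$.
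The $3$-cycle $y^{-1}$ has distance $3$ from $y$.
Each of the $3(n-3)$ triples meeting $\{1,2,3\}$ in two points supports one $3$-cycle at distance $3$ and one at distance $4$.
The $3$-cycles whose supports meet $\{1,2,3\}$ in one point or in none have distance $5$ or $6$, respectively.
\end{proof}

\section{The characterization of \texorpdfstring{$\Xt(\An)$}{the cycle type scheme}}\label{sec:main}
This section is devoted to the following form of Theorem~\ref{thm:A}(1).

\begin{theorem}\label{thm:main}
If $n$ is sufficiently large, there is a bijection $x\mapsto\pi_x$ from $X$ to $\An$ such that $\pi_y\pi_x^{-1}$ has cycle type $\tau(x,y)$ for all $x,y\in X$.
\end{theorem}

\subsection{Integral coordinates}
Two permutation matrices that differ by a $3$-cycle differ in six entries.
In this subsection we find the corresponding six coordinates for every edge of $\Gamma$.

For an edge $xy$, put $u=\hat y-\hat x$.
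Let $K_u$ be the formal disjoint union of the two sets
\[
\{a\in N_x\mid \ip au=1\}\qquad\text{and}\qquad\{a\in -N_y\mid\ip au=1\},
\]
which we call its \emph{halves}.
By Lemma~\ref{lem:local}, $|K_u|=6(n-3)(n-4)$.

\begin{lemma}\label{lem:key}
Each member of $K_u$ has positive inner product with at most $n^2+O(n^{3/2})$ members of $K_u$.
\end{lemma}

\begin{proof}
For $z\in X$ and $a,b,b'\in U$, put
\[
Q_z(a,b)=\sum_{c\in N_z}\ip ac\ip bc,\qquad C(a,b,b')=(n-1)\,\Av(f_af_bf_{b'}).
\]
The form $C$ is symmetric and trilinear, and $C(a,b,\hat z)=(E_1(f_af_b))(z)$.

Let $a,b$ be edge vectors and let $g=f_af_b$.
Expanding $\sum_{w\sim z}(f_a(w)-f_a(z))(f_b(w)-f_b(z))$ gives $Q_z(a,b)=2\delta_1g(z)-(\Lambda g)(z)$.
Since $g\in V$,
\[
\Lambda g=\delta_2g-\delta_2E_0g-(n-2)^2E_1g-4E_3g .
\]
Therefore
\[
Q_z(a,b)=(n-2)^2C(a,b,\hat z)+2(n-2)\bigl(g(z)+\ip ab\bigr)+4(E_3g)(z).
\]
We have $|g|\le9$, $\Av g^2\le 9\,\Av f_b^2=54/(n-1)$ and $\Av\chi_3(z,\cdot)^2=1$.
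The Cauchy--Schwarz inequality gives $|(E_3g)(z)|\le\chi_3(1)(\Av g^2)^{1/2}=O(n^{3/2})$.
Hence
\begin{equation}\label{eq:Q}
Q_z(a,b)=(n-2)^2C(a,b,\hat z)+O(n^{3/2}).
\end{equation}

Interchanging $x$ and $y$ and negating all vectors interchanges the halves of $K_u$.
So it suffices to treat a member $a=\hat v-\hat x\in N_x$ with $\ip au=1$.
By \eqref{eq:square} and \eqref{eq:drift}, $C(\hat z,\hat z,u)=\ip{\hat z}u$ for every $z$.
Subtracting the case $z=x$ from the case $z=v$, we get
\[
C(a,a,u)+2C(a,u,\hat x)=\ip au=1 .
\]
By \eqref{eq:Q}, it follows that $Q_y(a,a)-Q_x(a,a)+2Q_x(a,u)=n^2+O(n^{3/2})$.
Lemma~\ref{lem:local} gives $Q_x(a,a)=3n^2+O(n)$.
Also $\ip a{\hat y}=-3+1=-2$, so $\sum_{c\in N_y}\ip ac=2\delta_1$ by \eqref{eq:drift}.
Combining these three facts,
\begin{equation}\label{eq:key}
\sum_{c\in N_x}\ip ac\ip uc+\sum_{c\in N_y}\frac{\ip ac(\ip ac-1)}2=n^2+O(n^{3/2}).
\end{equation}
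The terms of the first sum are nonnegative by Lemma~\ref{lem:local}.
Those of the second are nonnegative because $\ip ac$ is an integer.
Now let $b\in K_u$ with $\ip ab>0$.
If $b$ is in the first half, then $c=b$ contributes at least $1$ to the first sum.
Otherwise $c=-b$ contributes at least $1$ to the second.
\end{proof}

Let $s$ be a large integer, to be fixed independently of $n$.
A \emph{sunflower} is a set of edge vectors $a_1,\dots,a_s$ with $\ip{a_i}{a_j}=1$ for $i\ne j$.
Its \emph{center} is $\sigma=(a_1+\dots+a_s)/s$, and $\|\sigma\|^2=\ip{a_i}\sigma=1+5/s$.
Its \emph{coordinate} is the function $\eps$ sending an edge vector $b$ to the integer nearest to $\ip b\sigma$.
Thus $\eps(a_i)=1$.

\begin{lemma}\label{lem:sunflower}
For large $s$ the following hold, with absolute implied constants.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every edge vector $b$, we have $|\ip b\sigma-\eps(b)|\le120/s$, and $\ip b{a_i}=\eps(b)$ for all but at most $120$ indices $i$.
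\item If another sunflower has center $\sigma'$ and coordinate $\eps'\ne\pm\eps$, then $\ip\sigma{\sigma'}=O(s^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gram matrix of the vectors $a_i-\sigma$ is $5(I-J/s)$, where $J$ is the all-ones matrix.
Hence
\begin{equation}\label{eq:bessel}
\sum_i\ip b{a_i-\sigma}^2\le5\|b\|^2\qquad(b\in U).
\end{equation}
If $b$ is an edge vector, then $\ip b{a_i}$ is an integer, so $|\ip b{a_i}-\eps(b)|\le2|\ip b{a_i-\sigma}|$.
Thus
\[
\sum_i|\ip b{a_i}-\eps(b)|\le\sum_i(\ip b{a_i}-\eps(b))^2\le120,
\]
which proves (1).

By \eqref{eq:bessel} with $b=\sigma'$, some $\ip{\sigma'}{a_i}$ is within $O(s^{-1/2})$ of $\ip{\sigma'}\sigma$.
By (1), $\ip{\sigma'}\sigma$ is then within $O(s^{-1/2})$ of an integer, necessarily $0$ or $\pm1$.
If this integer is $\pm1$, then $\|\sigma\mp\sigma'\|=O(s^{-1/4})$.
In that case (1) and integrality give $\eps'=\pm\eps$.
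\end{proof}

The negative of a sunflower is a sunflower, with coordinate $-\eps$.
Let $\calE$ contain one function from each pair $\{\eps,-\eps\}$ of coordinates.
For each $\eps\in\calE$, fix the center $\sigma_\eps$ of a sunflower with coordinate $\eps$.

\begin{proposition}\label{prop:lattice}
If $s$ is a sufficiently large constant and $n$ is sufficiently large, there is a linear isometric embedding $\iota:U\to\mathbb R^{\calE}$ with $\iota(u)=(\eps(u))_{\eps\in\calE}$ for every edge vector $u$.
Each such $\iota(u)$ has six entries $\pm1$, and its other entries are zero.
\end{proposition}

\begin{proof}
Let $u$ be an edge vector.
For $\mathcal F\subseteq\calE$ with $|\mathcal F|\le7$, Lemma~\ref{lem:sunflower} gives
\begin{equation}\label{eq:approx}
\Bigl\|u-\sum_{\eps\in\mathcal F}\eps(u)\sigma_\eps\Bigr\|^2=6-\sum_{\eps\in\mathcal F}\eps(u)^2+O(s^{-1/2}).
\end{equation}
Since the left-hand side is nonnegative, $\sum_{\eps\in\calE}\eps(u)^2\le6$.

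We show that at least six terms of this sum are nonzero.
In either half of $K_u$, let $Z$ be the set of vectors lying in no sunflower contained in that half.
By Lemma~\ref{lem:local}, we can greedily choose at least $|Z|/(6n)$ members of $Z$ whose mutual inner products are $0$ or $1$.
They contain no sunflower.
They also contain no $37$ pairwise orthogonal vectors, by Bessel's inequality applied to $u$.
Ramsey's theorem gives $|Z|\le 6nR(s,37)$, where $R$ denotes the Ramsey number.
So the sunflowers contained in the halves cover $6n^2-O_s(n)$ members of $K_u$.

Consider one of these sunflowers, with coordinate $\eps$; then $\eps(u)=1$.
Every $b\in K_u$ with $\eps(b)=1$ has inner product $1$ with at least $s-120$ of its members.
By Lemma~\ref{lem:key} and double counting, the number of such $b$ is at most
\[
\frac s{s-120}\bigl(n^2+O(n^{3/2})\bigr)\le\frac{11}{10}n^2 .
\]
In particular, the sunflowers with a given coordinate cover at most $11n^2/10$ members of $K_u$.
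Hence at least six distinct coordinates occur.
No two of them are opposite, as all take the value $1$ at $u$.

It follows that exactly six of the numbers $\eps(u)$ are nonzero, and that these equal $\pm1$.
By \eqref{eq:approx}, $u$ is within $O(s^{-1/4})$ of $\sum_\eps\eps(u)\sigma_\eps$.
For every edge vector $b$, we get $\ip ub=\sum_\eps\eps(u)\eps(b)+O(s^{-1/4})$.
The error term is an integer, so it vanishes for large $s$.
Thus $u\mapsto(\eps(u))_\eps$ preserves inner products on a spanning set of $U$, and it extends to a linear isometric embedding.
\end{proof}

\subsection{Permutation matrices}
We now identify $\calE$ with the set of positions in an $n\times n$ matrix.
For $\eps\in\calE$, let $F_\eps(x)$ be the $\eps$-entry of $\iota(\hat x)$.
Then $F_\eps=f_a$ for some $a\in U$ with $\|a\|\le1$.
So $F_\eps\in V_1$, and $\Av F_\eps^2\le1/(n-1)$ by \eqref{eq:drift}.
This function is nonconstant, and it changes by $0$ or $\pm1$ along each edge.
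After replacing $\eps$ by $-\eps$ if necessary, we can choose $p_\eps\in[0,1/2]$ such that
\[
B_\eps=F_\eps+p_\eps
\]
takes integer values.
Then $p_\eps=\Av B_\eps\le\Av B_\eps^2\le p_\eps^2+1/(n-1)$, and hence
\begin{equation}\label{eq:small}
0\le p_\eps\le\Av B_\eps^2\le \frac1n+O(n^{-2}).
\end{equation}

\begin{lemma}\label{lem:boolean}
Each $B_\eps$ takes only the values $0$ and $1$.
\end{lemma}

\begin{proof}
We omit the subscript $\eps$.
Suppose that $B(x)\ge1$, so that $F(x)\ge1/2$.
By \eqref{eq:drift}, the set $Z=\{c\in N_x\mid\eps(c)=-1\}$ has at least $\delta_1/2$ members.
By Lemma~\ref{lem:local}, its mean $\bar c$ satisfies $\|\bar c\|^2\le1+36n/|Z|=1+O(1/n)$.
The $\eps$-entry of $\iota(\bar c)$ is $-1$, so the remaining entries form a vector of length $O(n^{-1/2})$.
For every $a\in N_x$, we obtain
\[
0\le\ip a{\bar c}=-\eps(a)+O(n^{-1/2}),
\]
and so $\eps(a)\le0$.
Thus no neighbor of $x$ has a larger value of $B$.
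Similarly, if $B(x)\le-1$, then no neighbor has a smaller value.
By \eqref{eq:small}, $B$ takes the value $0$.
Since $\Gamma$ is connected, all values of $B$ lie in $\{-1,0,1\}$.

Let $g=(B^2\pm B)/2$ be the indicator of one of the sets $\{B=\pm1\}$, and suppose that $P=\Av g>0$.
We have $g\in V$ by Lemma~\ref{lem:basic}, and $P=O(1/n)$ by \eqref{eq:small}.
By \eqref{eq:drift}, a point $x$ of this set has exactly $\delta_1|F(x)|\le\delta_1(1+p)$ neighbors outside it.
In the notation of Lemma~\ref{lem:basic},
\[
\delta_1w_1+\delta_2w_2+\delta_3w_3=\Av(g\cdot\Lambda g)\le\delta_1(1+p)P,\qquad w_1+w_2+w_3=P-P^2 .
\]
Since $\delta_2,\delta_3\ge3\delta_1/2$, we get $w_2+w_3\le2(p+P)P=O(P/n)$ and $w_1=P(1-O(1/n))$.
Take a type $\tau$ with $c_1=c_2=0$.
Then
\[
0\le\Phi_g(\tau)=P^2-\frac{w_1}{n-1}+\frac{w_3}{\chi_3(1)},
\]
and therefore $P\ge1/n-O(n^{-2})$.
By \eqref{eq:small}, $B$ cannot take both values $1$ and $-1$.
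It is nonconstant with nonnegative mean, so the value $-1$ does not occur.
\end{proof}

Put $B(x)=(B_\eps(x))_{\eps\in\calE}\in\{0,1\}^{\calE}$.

\begin{lemma}\label{lem:exact}
We have $\ip{B(x)}{B(y)}=\fix(x,y)$ for all $x,y\in X$.
Moreover, $p_\eps=1/n$ for all $\eps$, and $|\calE|=n^2$.
If $\eps\ne\eps'$, then $\Av(B_\eps B_{\eps'})$ is either $0$ or $1/(n(n-1))$.
\end{lemma}

\begin{proof}
Put $\mathbf p=(p_\eps)_\eps$, so that $B(x)=\iota(\hat x)+\mathbf p$.
For $u\in N_x$, the number $\ip{\mathbf p}{\iota(u)}=\ip{B(x)}{\iota(u)}+3$ is an integer.
It is $O(1/n)$ by \eqref{eq:small}, so it is zero.
Thus $\mathbf p\perp\iota(U)$, and
\[
\ip{B(x)}{B(y)}=\fix(x,y)-1+h,\qquad h=\|\mathbf p\|^2 .
\]
Here $h$ is a positive integer.
Taking $x=y$ and averaging gives $\sum_\eps p_\eps=n-1+h$.
By \eqref{eq:small}, $h\le(1/n+O(n^{-2}))(n-1+h)$, which forces $h=1$.

It follows that $\Phi_{B_\eps}$ vanishes on types without fixed points.
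This reads $p_\eps^2-p_\eps(1-p_\eps)/(n-1)=0$, so $p_\eps=1/n$.
As $\sum_\eps p_\eps=n$, we have $|\calE|=n^2$.

Finally, let $g=B_\eps B_{\eps'}\in V$ and $P=\Av g$.
The function $\Phi_g$ is a linear combination of $1$, $c_1$, $c_2$ and $c_1(c_1-1)$, and it vanishes whenever $c_1\le1$.
There are even permutations with $(c_1,c_2)=(0,0)$, $(1,0)$ and $(0,2)$.
Hence
\[
\Phi_g=\gamma\,c_1(c_1-1)=\gamma(\chi_0+2\chi_1+\chi_2+\chi_3)
\]
for some $\gamma$.
The coefficient of $\chi_0$ gives $\gamma=P^2$, and the value at the identity gives $P=\gamma n(n-1)$.
\end{proof}

\begin{lemma}\label{lem:perm}
There is a bijection $x\mapsto\pi_x$ from $X$ to $\An$ such that $\pi_y\pi_x^{-1}$ has exactly $\fix(x,y)$ fixed points for all $x,y\in X$.
\end{lemma}

\begin{proof}
Join $\eps,\eps'\in\calE$ when $B_\eps B_{\eps'}=0$, and let $M$ be the adjacency matrix of this graph.
By Lemma~\ref{lem:exact}, the matrix $W=(\Av(B_\eps B_{\eps'}))$ has row sums $1$ and satisfies
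\[
n(n-1)W=(n-2)I+J-M .
\]
Its nonzero eigenvalues, with multiplicities, are those of $[\fix]/|X|=E_0+E_1/(n-1)$.
So $M$ has row sums $2(n-1)$, and its remaining eigenvalues are $n-2$ and $-2$.
The graph is therefore strongly regular with parameters $(n^2,2(n-1),n-2,2)$.
By Shrikhande's theorem \cite{Shr}, the only such graph for $n\ne4$ is the $n\times n$ grid, in which cells are adjacent when they share a row or a column.

The support of $B(x)$ consists of $n$ pairwise nonadjacent cells.
Thus $B(x)$ is the matrix of a permutation $\pi_x$, and $\pi_x$ agrees with $\pi_y$ at exactly $\fix(x,y)$ points.
In particular, $x\mapsto\pi_x$ is injective, and adjacent vertices give permutations that differ by a $3$-cycle.
All $\pi_x$ have the same parity because $\Gamma$ is connected.
After interchanging two rows if necessary, they are all even.
The lemma follows from $|X|=n!/2$.
\end{proof}

\subsection{Cycle types}
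It remains to recover the full cycle type from the number of fixed points.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify $X$ with $\An$ by Lemma~\ref{lem:perm}.
Then $\Y$ and $\Xt(\An)$ have the same function $c_1$ on pairs, and hence the same graph $\Gamma$.

The neighbors of $g\in\An$ are the permutations that differ from $g$ at exactly three points.
A neighbor with three more fixed points than $g$ is obtained by deleting a $3$-cycle of $g$.
A neighbor with exactly two more fixed points is obtained by removing two consecutive letters from a cycle of length $m\ge4$.
Each such cycle gives $m$ neighbors, and its length becomes $m-2$.
Thus in $\Xt(\An)$ we have
\begin{align*}
c_3(x,y)&=|\{z\sim y\mid c_1(x,z)=c_1(x,y)+3\}|,\\
n-(c_1+2c_2+3c_3)(x,y)&=|\{z\sim y\mid c_1(x,z)=c_1(x,y)+2\}|,
\end{align*}
and, for $m\ge4$,
\[
m\,c_m(x,y)=|\{z\sim y\mid c_1(x,z)=c_1(x,y)+2,\ c_{m-2}(x,z)=c_{m-2}(x,y)+1\}| .
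\]
The right-hand sides are sums of intersection numbers, so the same identities hold in $\Y$.
They determine $c_3,c_2,c_4,c_5,\dots$ successively from $c_1$ and $\Gamma$.
Hence the two schemes assign the same type to every pair.
\end{proof}

\section{Twists for alternating groups}\label{sec:twists}
We return to the group association scheme.
A type $\lambda$ is split exactly when its parts are odd and distinct.
Two permutations of such a type are conjugate in $\An$ exactly when one, and hence every, conjugating permutation is even.

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Let $\Y$ be algebraically isomorphic to $\X(\An)$.
For each split type, merge the two corresponding relations of $\Y$.
The result is a fusion with the intersection numbers of $\Xt(\An)$.
By Theorem~\ref{thm:main}, the points can be identified with $\An$ so that its relation of type $\tau$ is $R_\tau$ for every $\tau$.
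Hence the relations of $\Y$ of non-split type are those of $\X(\An)$, and its two relations of a split type $\lambda$ partition $R_\lambda$.
\end{proof}

The permutations with only odd cycles have exponential generating function $\sqrt{(1+z)/(1-z)}$, so their proportion is $O(n^{-1/2})$.
Thus $\Y$ and $\X(\An)$ can differ only on a proportion $O(n^{-1/2})$ of all pairs.

Call a triangle of $\Gamma$ \emph{short} if its vertices have no common neighbor.
In $\An$, the short triangles are the sets $\{y,ty,t^{-1}y\}$ with $t$ a $3$-cycle.
Indeed, by the proof of Lemma~\ref{lem:local}, the common neighbors of $1$ and $t$ are $t^{-1}$ and the $3$-cycles obtained by replacing one letter of $t$ with a new letter.
None of the latter is adjacent to $t^{-1}$, and those replacing a given letter are pairwise adjacent.

For a scheme with a given algebraic isomorphism to $\X(\An)$, consider the following condition.
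\begin{enumerate}[label=(T)]
\item Let $\{y,y',w\}$ be a short triangle, and let $\tau(x,y)=\tau(x,y')=\lambda$ be split.
Then $(x,y)$ and $(x,y')$ lie in the same relation if and only if $\tau(x,w)$ has more parts than $\lambda$ and has an even part.
\end{enumerate}

\begin{theorem}\label{thm:four}
The scheme $\X(\An)$ satisfies \textup{(T)}.
For $n\ge n_0$, every scheme that is algebraically isomorphic to $\X(\An)$ and satisfies \textup{(T)} is combinatorially isomorphic to $\X(\An)$.
\end{theorem}

\begin{proof}
For the first assertion we may take $x=1$ and $\{y',w\}=\{ty,t^{-1}y\}$.
Cut the cycles of $y$ meeting the support of $t$ into three words $P,Q,R$, each beginning with a letter of $t$.
If these words lie in three different cycles, then $y'$ has fewer cycles than $y$, which is impossible.
Two cases remain.
\begin{enumerate}[label=(\alph*)]
\item The words form one cycle $(PQR)$.
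It becomes $(PRQ)$ in $y'$ and $(P)(Q)(R)$ in $w$.
A permutation conjugating $y$ to $y'$ has sign $(-1)^{|Q||R|}$.
As $|P|+|Q|+|R|$ is odd, this sign is $+1$ exactly when one of the three lengths is even.
\item The words form two cycles $(PQ)(R)$.
After interchanging the names $P,Q$ if necessary, these become $(RQ)(P)$ in $y'$ and $(PR)(Q)$ in $w$.
Then $|P|=|R|$, and exchanging $P$ with $R$ letter by letter conjugates $y$ to $y'$.
This permutation is odd, and $w$ has as many cycles as $y$.
\end{enumerate}
Thus (T) holds.

The moves $y\mapsto y'$ in (a) and (b) connect all permutations of type $\lambda$.
Moves (a) include the exchange of two consecutive letters, so they reorder each cycle arbitrarily.
For two cycles of lengths $l>m$, moves (b) then replace the support of the shorter by any $m$ letters of the longer.
The disjointness graph on the $m$-subsets of an $(l+m)$-set is connected.
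Hence the letters of any two cycles can be redistributed arbitrarily.

Now let $\Y$ satisfy (T), and identify its points with $\An$ as in the preceding proof.
For a split type $\lambda$, let $S_\lambda$ and $T_\lambda$ be the differences of the two adjacency matrices of type $\lambda$ in $\X(\An)$ and in $\Y$.
By (T) and connectivity, there are signs $\theta(x)$ with $T_\lambda(x,y)=\theta(x)S_\lambda(x,y)$ for all $x,y$.
The two matrices are both symmetric or both skew-symmetric, so $\theta(x)=\theta(y)$ for $(x,y)\in R_\lambda$.
Since $\An$ is simple, $R_\lambda$ is connected, and therefore $T_\lambda=\pm S_\lambda$.
So the two schemes have the same set of relations.
\end{proof}

Condition (T) can be written as a first-order sentence with four variables.
By \cite{CFI}, structures not distinguished by the $3$-dimensional Weisfeiler--Leman algorithm satisfy the same such sentences.
Hence, for $n\ge n_0$, this algorithm distinguishes $\X(\An)$ from every scheme not combinatorially isomorphic to it.

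\section{Schurian schemes with the parameters of a simple group}\label{sec:schurian}
In this section we prove Theorem~\ref{thm:B}.
We use the O'Nan--Scott theorem \cite{LPS88} and the following two consequences of the classification.

\begin{theorem}[{\cite[Theorem 6.1]{KLST}}]\label{thm:orders}
Let $G,T$ be non-abelian finite simple groups with $|G|=|T|^j$ for a positive integer $j$.
Then $j=1$.
If $G\not\cong T$, then $\{G,T\}$ is $\{\mathfrak A_8,\PSL(3,4)\}$, or $\{\PSp(2m,q),\Omega(2m+1,q)\}$ with $m\ge3$ and $q$ odd.
\end{theorem}

The second is \cite[Corollary 5 and Table 10.7]{LPS00}, specialized to maximal subgroups; the case of a simple group is also tabulated in \cite[Table 2]{BC}.
For the finitely many isolated entries we record only the index.

\begin{theorem}\label{thm:primes}
Let $H$ be an almost simple primitive group of degree $N$ with socle $L$.
Suppose that every prime divisor of $|L|$ divides the order of a point stabilizer in $H$.
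Then, up to permutation isomorphism of $L$, one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L=\mathfrak A_c$ acts on $j$-subsets, where $1\le j<c/2$.
\item $L=\Omega(2m+1,q)$, with $m$ even, acts on hyperplanes of minus type, and $N=q^m(q^m-1)/2$.
\item $L=\mathrm P\Omega^+(2m,q)$, with $m\ge4$ even, acts on an orbit of nonsingular points, and $N=q^{m-1}(q^m-1)/(2,q-1)$.
\item $N$ is one of $6$, $12$, $24$, $27$, $36$, $50$, $63$, $100$, $135$, $144$, $162$, $960$, $1296$, $2016$, $2025$, $2304$, $3888$, $20736$, $36288$, $48600$, $54880$, $4147200$.
\end{enumerate}
\end{theorem}

Case (ii) includes the symplectic families of the table, through $\PSp(4,q)\cong\Omega(5,q)$ and, for even $q$, $\operatorname{Sp}(2m,q)\cong\Omega(2m+1,q)$.

Let $G$ be a non-abelian finite simple group.
Let $H$ be a transitive group whose orbitals form a scheme $\Y$ algebraically isomorphic to $\X(G)$.
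Then $H$ is primitive of degree $N=|G|$.
Its subdegrees are the class sizes of $G$, so they divide $N$.
The eigenspaces of $\Y$ have dimensions $\chi(1)^2$, for $\chi\in\operatorname{Irr}(G)$.

\begin{lemma}\label{lem:notAS}
The group $H$ is not almost simple.
\end{lemma}

\begin{proof}
Every prime $r$ dividing $N$ divides a class size of $G$.
Otherwise the conjugates of the centralizer of a Sylow $r$-subgroup would cover $G$, and that Sylow subgroup would be central.
Hence every prime divisor of $|H|$ divides the order of a point stabilizer.
If $H$ is almost simple, then Theorem~\ref{thm:primes} applies.

In case (i), $\Y$ is the Johnson scheme $J(c,j)$, and $j\ge2$ because $G$ has more than two classes.
Its primitive idempotent of rank $c(c-3)/2$ occurs in the entrywise square of the one of rank $c-1$.
So $G$ has an irreducible character $\chi$ of degree $a$ such that $\chi^2$ has an irreducible constituent of degree $b$, where
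\[
a^2=c-1,\qquad b^2=\tfrac12c(c-3)=\tfrac12(a^2+1)(a^2-2).
\]
This constituent lies in the symmetric or the exterior square, so $b\le a(a+1)/2$.
It follows that $a\in\{2,3\}$.
Then $b^2\in\{5,35\}$, which is impossible.

In case (ii), Zsigmondy's theorem gives a prime $r$ modulo which $q$ has order $2m$.
It divides $|L|$ but not $N$, so a point stabilizer in $L$ contains an element of order $r$.
Under this element, the natural module is the sum of an irreducible module of dimension $2m$ and a trivial one.
The element therefore fixes only one hyperplane.
Thus $r$ divides every nontrivial subdegree, and hence divides $N$, a contradiction.

In case (iii), fix a point $\langle v\rangle$.
The points $\langle v+w\rangle$, with $w\in v^\perp$ singular and nonzero, form a suborbit of $L$ of size $q^{2m-2}-1$.
This size divides a subdegree of $H$, and hence divides $N$.
But it is prime to $q$ and exceeds $q^m-1$.

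In case (iv), $N$ has at most three prime divisors.
The non-abelian simple groups with this property have orders $60$, $168$, $360$, $504$, $2448$, $5616$, $6048$ and $25920$; see \cite{Her,Atlas}.
None of these is in the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The group $H$ is not of affine type, since $N$ is not a prime power.
It is not almost simple by Lemma~\ref{lem:notAS}, and not of twisted wreath type by Theorem~\ref{thm:orders}.

Suppose that $H\le\mathfrak S_l\wr\mathfrak S_m$ in product action, where $N=l^m$, $m\ge2$ and $l\ge5$.
Then the Hamming scheme $H(m,l)$ is a fusion of $\Y$, so $\X(G)$ has a fusion with the same parameters.
Egawa \cite{Ega} proved that these parameters determine $H(m,l)$ when $l\ne4$.
Hence the primitive group $G\times G$ on $G$ embeds in $\mathfrak S_l\wr\mathfrak S_m$ in product action.
Its image in $\mathfrak S_m$ is trivial, because $G$ is simple and $l^m\nmid m!$.
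Then it preserves the partition given by the first coordinate, contrary to primitivity.

Thus $H$ is of diagonal type, with socle $T^{j+1}$ and $N=|T|^j$.
Theorem~\ref{thm:orders} gives $j=1$.
The orbitals of the socle form $\X(T)$, so $\Y$ is a fusion of $\X(T)$.
If $T\cong G$, the two schemes have equally many relations, and $\Y=\X(T)\cong\X(G)$.

Suppose that $T\not\cong G$.
Let $b(\cdot)$ denote the least degree of a nontrivial irreducible character, and let $T$ have $e$ irreducible characters of degree $b(T)$.
The eigenspaces of $\Y$ are the irreducible constituents of the permutation module of $H$.
By Clifford's theorem, each is a sum of eigenspaces of $\X(T)$ of equal dimension.
Hence
\begin{equation}\label{eq:degrees}
b(T)^2\le b(G)^2\le e\,b(T)^2 .
\end{equation}
We have $b(\mathfrak A_8)=7$, attained once, and $b(\PSL(3,4))=20$ \cite{Atlas}.
For $m\ge3$ and $q$ odd, \cite{TZ} gives $b(\PSp(2m,q))=(q^m\pm1)/2$, attained twice, and
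\[
b(\Omega(2m+1,q))\ge\frac{(q^m-1)(q^m-q)}{q^2-1}\ge3(q^m-1).
\]
So neither pair in Theorem~\ref{thm:orders} satisfies \eqref{eq:degrees}, in either order.
\end{proof}

\section{Summary and future questions}\label{sec:summary}
For large $n$, the intersection numbers of $\X(\An)$ force the points to be the even permutations and determine the cycle type of every pair.
Only the division of each split type into two relations is left undecided, and condition (T) fixes it.
For all non-abelian finite simple groups, the intersection numbers determine the group association scheme among Schurian schemes.

\begin{question}
Is $\X(\An)$ determined by its intersection numbers for all large $n$?
\end{question}

Theorem~\ref{thm:A} gives a sufficient condition in terms of linear algebra.
Let $\lambda$ be split, and let $\mu$ be the self-conjugate partition with diagonal hook lengths $\lambda$.
The matrix $S_\lambda$ is a multiple of the difference of the two primitive idempotents belonging to $\mu$.
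So each row of $T_\lambda$, translated to the identity, is supported on type $\lambda$ and lies in the sum of the two minimal ideals of $\mathbb C\An$ belonging to $\mu$.
If these functions form a one-dimensional space for every split $\lambda$, then the last paragraph of the proof of Theorem~\ref{thm:four} applies without (T), and there is no twist.
The examples of \cite{HKK} show that the dimension is larger for $\lambda=(5,1)$ and $\lambda=(7,1)$.

Our constant $n_0$ is effective, but it involves a Ramsey number and we have not computed it.

\begin{question}
For which small $n$ is $\Xt(\An)$ determined by its intersection numbers?
\end{question}

\begin{thebibliography}{99}
\bibitem{BI} E. Bannai and T. Ito, \emph{Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, 1984.
\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.
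\bibitem{BC} T. C. Burness and E. Covato, On the prime graph of simple groups, arXiv:1407.8128.
\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, An optimal lower bound on the number of variables for graph identification, \emph{Combinatorica} 12 (1992), 389--410.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.
\bibitem{Del} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).
\bibitem{Ega} Y. Egawa, Characterization of $H(n,q)$ by the parameters, \emph{J. Combin. Theory Ser. A} 31 (1981), 108--125.
\bibitem{Her} M. Herzog, On finite simple groups of order divisible by three primes only, \emph{J. Algebra} 10 (1968), 383--388.
\bibitem{HKK} A. Higashitani, M. Kamiya and H. Kurihara, Twisted primitive group association schemes, arXiv:2608.16278.
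\bibitem{Hof} A. J. Hoffman, On graphs whose least eigenvalue exceeds $-1-\sqrt2$, \emph{Linear Algebra Appl.} 16 (1977), 153--165.
\bibitem{KLST} W. Kimmerle, R. Lyons, R. Sandling and D. N. Teague, Composition factors from the group ring and Artin's theorem on orders of simple groups, \emph{Proc. London Math. Soc.} (3) 60 (1990), 89--122.
\bibitem{LPS88} M. W. Liebeck, C. E. Praeger and J. Saxl, On the O'Nan--Scott theorem for finite primitive permutation groups, \emph{J. Austral. Math. Soc. Ser. A} 44 (1988), 389--396.
\bibitem{LPS00} M. W. Liebeck, C. E. Praeger and J. Saxl, Transitive subgroups of primitive permutation groups, \emph{J. Algebra} 234 (2000), 291--361.
\bibitem{Oyama} T. Oyama, On the groups with the same table of characters as alternating groups, \emph{Osaka J. Math.} 1 (1964), 91--101.
\bibitem{Shr} S. S. Shrikhande, The uniqueness of the $L_2$ association scheme, \emph{Ann. Math. Statist.} 30 (1959), 781--798.
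\bibitem{TZ} P. H. Tiep and A. E. Zalesskii, Minimal characters of the finite classical groups, \emph{Comm. Algebra} 24 (1996), 2093--2167.
\bibitem{Tom} M. Tomiyama, Characterization of the group association scheme of $A_5$ by its intersection numbers, \emph{J. Math. Soc. Japan} 50 (1998), 43--56.
\bibitem{TY} M. Tomiyama and N. Yamazaki, Characterization of the group association scheme of the symmetric group, \emph{European J. Combin.} 19 (1998), 237--255.
\bibitem{Yam} N. Yamazaki, A characterization of the group association scheme of $A_n$, \emph{J. Math. Soc. Japan} 56 (2004), 649--685.
\end{thebibliography}

\end{document}
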